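# Ground-state valleys of the low autocorrelated binary string problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of the low autocorrelated binary string problem (LABSP) have long been pictured as isolated holes in a golf course. We prove that they are not enclosed by extensive energy barriers. Every string of length $N$ and merit factor $F\ge2$ is joined to its negative by a path of single spin flips on which the energy is $O(N/\sqrt{\ln F})$. Similar paths lead to all strings obtained by negating, reversing and permuting a few blocks. Since the optimal merit factor has recently been shown to diverge, every ground state lies in a valley of height $o(N)$ that extends across the whole configuration space. We also prove that the mean-field model of Bouchaud and Mézard behaves in the opposite way: each of its ground states is separated from its negative by a barrier of at least $0.002N$.

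## 1. Introduction

In the low autocorrelated binary string problem (LABSP) [1, 2] one looks for a string $x\in\{\pm1\}^N$ whose aperiodic autocorrelations $R_k(x)=\sum_{i=1}^{N-k}x_ix_{i+k}$ are all small. Such strings serve as radar and synchronization codes. Their quality is expressed by the energy or, equivalently, by the merit factor,

$$
\mathcal H(x)=\frac1{2N}\sum_{k=1}^{N-1}R_k(x)^2,\qquad F(x)=\frac{N}{4\mathcal H(x)} . \tag{1}
$$

The ruggedness of the landscape is measured by the saddle-point energy $E[x,y]$. This is the minimum, over all paths of single spin flips from $x$ to $y$, of the highest energy on the path, endpoints included.

Bernasconi [2] attributed the poor performance of Simulated Annealing on the LABSP to ground states that are extremely isolated, like the holes of a golf course, and this picture is still in use [3, 4]. Bouchaud and Mézard [5] and Marinari, Parisi and Ritort [6] introduced a disordered mean-field version of the model, which reproduces Golay's prediction $F\approx12.32$ for the optimum [7]. Ferreira, Fontanari and Stadler [8] calculated the average number of its local minima and constructed barrier trees for $N\le20$. They found no sign of a golf course, in the sense of uncorrelated neighbouring energies, and concluded that the pure and the mean-field landscapes are very much alike.

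The largest asymptotic merit factor known was for a long time $6.342\ldots$ [9]. A recent preprint by OpenAI [10, Theorem 1] proves that for every $\eta>0$ and all large $N$ some string satisfies $\max_{|z|=1}|\sum_nx_nz^n|\le(1+\eta)\sqrt N$. It follows that the optimal merit factor $F_N$ tends to infinity, so that the ground-state energy is $o(N)$. That theorem says nothing about the landscape around a ground state. We know of no earlier bound below order $N$ on the barrier between a ground state and any distant string.

In this paper we obtain such a bound. Call $x'$ a *$K$-block rearrangement* of $x$ if it arises by cutting $x$ into at most $K$ blocks, negating or reversing any of them, and concatenating them in any order. Our main result is that there is an absolute constant $C$ such that

$$
E[x,x']\le \frac{C K^4 N}{\sqrt{\ln F(x)}} \tag{2}
$$

for every $N$, every string with $F(x)\ge2$ and every $K$-block rearrangement $x'$ of $x$. The proof does not use [10]. Combined with [10], it gives

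$$
E[x^*,-x^*]=o(N)\qquad\text{for every ground state }x^* . \tag{3}
$$

Thus the golf-course picture, understood as confinement of the ground states by extensive barriers, is false.

The paper is organized as follows. In section 2 we prove that the mean-field model does confine its ground states in this way. In section 3 we show that disjoint substrings of any string of large merit factor have almost disjoint spectra. In section 4 we deduce (2) and (3), and show that all Kronecker products of good strings of given lengths share one valley. Section 5 discusses the consequences and the limits of these results. Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

## 2. Mean-field approximation

The model of [5, 6], in the form studied in [8], is

$$
\mathcal H_d(x)=\frac1{2N}\sum_{k=1}^{N-1}S_k(x)^2,\qquad S_k(x)=\sum_{i\ne j}J^k_{ij}x_ix_j . \tag{4}
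$$

The couplings are independent, and $J^k_{ij}$ equals $1$ with probability $z_k/N$ and $0$ otherwise, where $z_k=1-k/N$. We write $\langle\cdots\rangle$ for the average over the couplings. We will compare the ground-state energy with the energy below which the overlaps have a gap. The method is standard for random problems [11, 12, 13]. All decimals in this section are values of the elementary functions

$$
L(b)=\int_0^1\ln(1+bz)\,dz=\Big(1+\frac1b\Big)\ln(1+b)-1,\qquad
\Gamma(q)=\frac{1+q}2\ln(1+q)+\frac{1-q}2\ln(1-q).
$$

Let $x,y$ have overlap $q=N^{-1}\sum_ix_iy_i$. The vector $N^{-1/2}(S_k(x),S_k(y))$ is a sum of independent terms. Its covariance matrix has diagonal entries $z_k+O(1/N)$ and off-diagonal entries $z_kq^2+O(1/N)$. The centred third absolute moments of the terms add up to $O(N^{-1/2})$.

By Lindeberg's replacement argument, the average of the test function $e^{-b|\cdot|^2/2}$ therefore differs by $O(N^{-1/2})$ from its Gaussian value. A nonzero mean can only lower that value, and the value for zero mean is bounded away from zero. Multiplying over $k$ we obtain, for fixed $b>0$ and uniformly in $x,y$,

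$$
\big\langle e^{-b[\mathcal H_d(x)+\mathcal H_d(y)]}\big\rangle\le \exp\Big\{-\frac N2\big[L(b+bq^2)+L(b-bq^2)\big]+O(\sqrt N)\Big\}, \tag{5}
$$

$$
\big\langle e^{-b\mathcal H_d(x)}\big\rangle\le \exp\Big\{-\frac N2L(b)+O(\sqrt N)\Big\}. \tag{6}
$$

Equality holds in (6) on the set $X$ of strings with $|\sum_ix_i|\le1$, because there $\langle S_k\rangle=O(1)$.

By (6), the average number of strings with $\mathcal H_d\le\epsilon N$ grows with an exponent at most $\ln2+b\epsilon-L(b)/2$. This is Golay's estimate, and it is negative for $b=21$ and $\epsilon=0.0202$.

At most $4^Ne^{-N\Gamma(q)}$ pairs have overlap $q$. Apply (5) with $b=15$ to the pairs with $|q-0.8|\le1/N$ and both energies at most $0.0255N$. The exponent of their average number is at most

$$
2\ln2-\Gamma(0.8)+30\times0.0255-\tfrac12[L(24.6)+L(5.4)]=1.3863-0.3681+0.7650-1.7872<0 .
$$

With probability tending to one there is no such pair. Every path from $x$ to $-x$ visits a string whose overlap with $x$ is within $1/N$ of $0.8$. Hence $E[x,-x]>0.0255N$ for all $x$.

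It remains to show that the ground states lie well below this level. Put

$$
\beta=18,\qquad \epsilon_1=\tfrac12L'(\beta)=0.02323\ldots,\qquad s=\ln2+\beta\epsilon_1-\tfrac12L(\beta)=0.0573\ldots
$$

For $\eta>0$ let $\mathcal N$ count the $x\in X$ with $\mathcal H_d(x)\le(\epsilon_1+\eta)N$. Fix $x\in X$ and tilt the law of the couplings by $e^{-\beta\mathcal H_d(x)}$. Equality in (6) for $b$ near $\beta$, together with Chernoff's bound, shows that $\mathcal H_d(x)/N\to\epsilon_1$ in probability under the tilted law. Consequently $\langle\mathcal N\rangle\ge e^{N(s-\beta\eta)-o(N)}$.

By (5), the pairs with overlap $q$ contribute to $\langle\mathcal N^2\rangle$ with an exponent at most $2s+2\beta\eta+\Delta(q)-\Gamma(q)$, where

$$
\Delta(q)=L(\beta)-\tfrac12[L(\beta+\beta q^2)+L(\beta-\beta q^2)]=-\frac12\int_0^1\ln\Big[1-\Big(\frac{\beta z}{1+\beta z}\Big)^2q^4\Big]dz .
$$

The functions $\Gamma$, $\Delta$ and $\Delta(q)/q^2$ increase with $|q|$, and we have the following bounds.

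| $q$ | 0.93 | 0.96 | 0.975 | 0.98 |
|---|---|---|---|---|
| $\Delta(q)\le$ | 0.415 | 0.520 | 0.589 | 0.616 |
| $\Gamma(q)\ge$ | 0.541 | 0.595 | 0.625 | 0.637 |

For $|q|\le0.93$ the first column gives $\Delta(q)\le q^2/2\le\Gamma(q)$. Comparing neighbouring columns gives $\Delta\le\Gamma$ for $0.93\le|q|\le0.98$. For $|q|>0.98$ we drop the condition on the second string and obtain the exponent $s+\beta\eta+\ln2-\Gamma(0.98)$, which is less than $2s+\beta\eta$. The Cauchy–Schwarz inequality now yields

$$
\Pr(\mathcal N>0)\ge\langle\mathcal N\rangle^2/\langle\mathcal N^2\rangle\ge e^{-4\beta\eta N-o(N)} . \tag{7}
$$

To raise this probability we use the concentration of $\mu=\min_X\mathcal H_d$. Let $\mu_k$ be the minimum over $X$ when the $k$th square is omitted from (4), and let $x^k$ be a minimizer chosen independently of $J^k$. Then $0\le\mu-\mu_k\le S_k(x^k)^2/2N$. Since $x^k\in X$, the right side has second moment at most $C$, conditionally on all other couplings.

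Reveal $J^1,J^2,\dots$ in turn. The $k$th martingale increment of $\mu$ equals that of $\mu-\mu_k$, so it is at least $-C$ and has conditional variance at most $C$. Freedman's inequality [14] gives $\Pr(\mu\le\langle\mu\rangle-tN)\le e^{-ct^2N}$ for $0<t\le1$, and the variance of $\mu$ is at most $CN$.

Take $t=10^{-5}$ and $\eta<\min(t,ct^2/4\beta)$. Comparison with (7) forces $\langle\mu\rangle\le(\epsilon_1+2t)N$ for large $N$. By Chebyshev's inequality, $\mu\le(\epsilon_1+3t)N$ with probability tending to one. We have thus proved:

**Theorem 1.** *With probability tending to one, the mean-field model satisfies*

$$
0.0202N\le\min\mathcal H_d\le0.0233N,\qquad E[x,-x]>0.0255N\quad\text{for all }x .
$$

*In particular, each ground state is separated from its negative by a barrier of at least $0.002N$.*

## 3. Spectra of substrings

We now turn to the pure model. To a string $x$ with $F=F(x)\ge2$ we attach the function

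$$
f(u)=N^{-1/2}\sum_{n=1}^Nx_ne^{inu/N},
$$

and we write $f_I$ for the same sum restricted to $n\in I$. Norms, integrals and the measure $|\cdot|$ refer to the uniform probability measure on one period, of length $2\pi N$. The entire function $g(u)=f(u)f(-u)-1$ equals $|f|^2-1$ on the real axis, and Parseval's identity gives

$$
\|g\|_2^2=4\mathcal H(x)/N=1/F . \tag{8}
$$

Our aim is to show that at most frequencies $u$ the value $f(u)$ is produced by one short stretch of the string. The closest earlier result is Erdélyi's proof [15] of the conjectures of Saffari [16]. It shows that if $|f|$ is *uniformly* close to $1$, then the derivative of the phase of $f$ varies slowly and is uniformly distributed. Our derivation of (12) adapts his use of a zero-free region. We assume only (8), however, and we need a conclusion about all substrings. Blocks with disjoint spectra are built into the construction of [10]; we will see that they are unavoidable.

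For a function $m$ on $\mathbb R$, let $T_m$ be the operator that multiplies the Fourier coefficient of $e^{inu/N}$ by $m(n/N)$. The theorem of M. Riesz on partial sums [17, Ch. VII] and summation by parts give

$$
\|T_m\|_{L^p\to L^p}\le C(\sup|m|+\operatorname{Var}m),\qquad p=2,4,8, \tag{9}
$$

where $\operatorname{Var}$ is the total variation. We also split $f=f^\flat+f^\sharp$, with $f^\flat=f\,\mathbf 1_{|f|\le2}$. Where $|f|>2$ we have $|f|^2\le\frac43g$, so that

$$
\|f^\sharp\|_2^2\le\|f^\sharp\|_4^4\le2/F . \tag{10}
$$

Set

$$
Y=\tfrac14\ln F,\qquad w=10/\sqrt Y .
$$

We may assume that $Y$ exceeds a large absolute constant, since otherwise Theorem 2 below follows from (9) alone. Because $|R_{N-1}|=1$, we have $F\le N^2/2$. Hence $1/N$, $1/F$ and $e^{-Y/2}$ are all at most $w$.

Write $\zeta=v+i\xi$. We call a real $u$ *regular* if

$$
\iint_{|\zeta|\le Y+1}|g(u+\zeta)|^2\,dv\,d\xi\le\frac12,\qquad
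\iint_{|\xi|\le Y+1}\frac{|f(u+\zeta)|^2}{1+v^2}\,dv\,d\xi\le e^{4Y}.
$$

By Parseval's identity, $\|g(\cdot+i\xi)\|_2^2\le e^{2|\xi|-4Y}$ and $\|f(\cdot+i\xi)\|_2^2\le e^{2|\xi|}$. Markov's inequality then shows that the set $\Omega$ of irregular points has $|\Omega|\le CY^2e^{-2Y}\le Ce^{-Y}$. At a regular point, the sub-mean-value inequality on unit discs gives

$$
|g(u+\zeta)|\le\tfrac12\quad(|\zeta|\le Y),\qquad |f(u+\zeta)|\le e^{2Y}(1+|v|)\quad(|\xi|\le Y). \tag{11}
$$

Fix a regular $u$. The first bound in (11) shows that $f(u+\zeta)$ has no zero in $|\zeta|\le Y$, and that $\frac12\le|f(u+v)|^2\le\frac32$ for real $|v|\le Y$. So

$$
h(\zeta)=\ln\frac{f(u+\zeta)}{f(u)}=\sum_{j\ge1}a_j\zeta^j
$$

is analytic in this disc, and $\operatorname{Re}h\le4Y$ there by the second bound. Carathéodory's inequality gives $|a_j|\le8Y^{1-j}$. Writing $a_1=\rho+i\tau$, we obtain $|\tau|\le8$ and

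$$
|h(\zeta)-a_1\zeta|\le16|\zeta|^2/Y\qquad(|\zeta|\le Y/2).
$$

The number $\tau=\tau(u)$ is the derivative of the phase of $f$, that is, the group delay in units of $N$.

At $\zeta=\sqrt Y$ we have $|\operatorname{Re}h|\le1$, whence $|\rho|\le17/\sqrt Y$ and $|\rho v|\le9+9v^2/Y$. Since $\operatorname{Re}(a_1\zeta)=\rho v-\tau\xi$, it follows that

$$
|f(u+\zeta)|\le C\exp\big(-\tau\xi+25|\zeta|^2/Y\big)\qquad(|\xi|\le Y/4) \tag{12}
$$

when $|\zeta|\le Y/2$. The same bound holds on the rest of the strip, where (11) gives $\ln|f(u+\zeta)|+\tau\xi\le4Y+|\zeta|\le18|\zeta|^2/Y$.

Next we cut the string smoothly at the position $tN$. Let $\Phi$ be the standard normal distribution function, and let $U_t=T_mf$ with $m(\sigma)=\Phi((\sigma-t)/w)$. For real $a$ and $\xi\ne0$,

$$
\frac1{2\pi i}\int_{\operatorname{Im}\zeta=\xi}e^{ia\zeta-w^2\zeta^2/2}\,\frac{d\zeta}\zeta=\Phi(a/w)-\mathbf 1_{\xi>0}.
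$$

For $\xi<0$ this is checked by differentiating in $a$ and letting $a\to-\infty$. The case $\xi>0$ differs by the residue at the origin. Putting $a=n/N-t$ and summing over $n$, we get

$$
U_t(u)-\mathbf 1_{\xi>0}f(u)=\frac1{2\pi i}\int_{\operatorname{Im}\zeta=\xi}f(u+\zeta)\,e^{-it\zeta-w^2\zeta^2/2}\,\frac{d\zeta}\zeta .
$$

Suppose that $d=|\tau-t|\le9$, which is always true for $t\in[0,1]$. Take $|\xi|=dY/150+\sqrt Y\le Y/4$, with $\xi>0$ exactly when $\tau>t$. By (12), the integrand is at most $CY^{-1/2}$ times the exponential of

$$
-d|\xi|+\frac{75\xi^2}Y-\frac{25v^2}Y=75-\frac{d^2Y}{300}-\frac{25v^2}Y .
$$

Integration over $v$ gives, at every regular point with $|\tau(u)-t|\le9$,

$$
\big|U_t(u)-\mathbf 1_{\tau(u)>t}f(u)\big|\le C\exp\Big(-\frac{(\tau(u)-t)^2}{3w^2}\Big). \tag{13}
$$

To integrate (13) we must know that $\tau$ does not concentrate. Let $t_0$ be real, and let $\Lambda$ be a large absolute constant. At a regular point with $|\tau-t_0|\le w$, equation (13) gives

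$$
|U_{t_0-\Lambda w}-U_{t_0+\Lambda w}|\ge 2^{-1/2}-2Ce^{-(\Lambda-1)^2/3}\ge\tfrac12 .
$$

The multiplier of this difference is unimodal, takes values in $[0,1]$, and has integral $2\Lambda w$. As all $|x_n|=1$, the squared $L^2$ norm of the difference is at most $2\Lambda w+1/N$. The regular points with $|\tau-t_0|\le w$ therefore have measure at most $Cw$, uniformly in $t_0$. Summing (13) over consecutive windows of width $w$ gives, for $t\in[0,1]$ and $p=2,4$,

$$
\int_{\Omega^c}\big|U_t-\mathbf 1_{\tau>t}f\big|^p\le Cw\sum_{j\ge0}e^{-pj^2/3}\le Cw . \tag{14}
$$

On $\Omega$ we put $\tau=0$. By (9), (10) and the Cauchy–Schwarz inequality,

$$
\int_\Omega|U_t|^4\le8|\Omega|^{1/2}\|T_mf^\flat\|_8^4+8\|T_mf^\sharp\|_4^4\le Cw,\qquad \int_\Omega|f|^4\le16|\Omega|+2/F\le Cw .
$$

The corresponding integrals of squares are at most $C|\Omega|^{1/2}\le Cw$. So (14) holds on the whole period.

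Finally we replace the smooth cut by a sharp one. With $a=(\sigma-t)/w$, the difference of the two multipliers is

$$
r(\sigma)=\mathbf 1_{a>0}-\Phi(a)=\big[\pm\Phi(-|a|)e^{a^2/2}\big]\,\psi(\sigma),\qquad\psi(\sigma)=e^{-a^2/2},
$$

where the sign is $+$ for $a>0$ and $-$ otherwise. Mills' ratio is monotone, so the bracket has supremum $\frac12$ and total variation $2$. By (9), $\|T_rf\|_p\le C\|T_\psi f\|_p$.

Parseval's identity gives $\|T_\psi f\|_2^2\le Cw$. Moreover, $T_\psi$ is an average of translations multiplied by phases, so it is a contraction on every $L^p$. In particular $|T_\psi f^\flat|\le2$, and (10) yields

$$
\|T_\psi f\|_4^4\le32\|T_\psi f^\flat\|_2^2+8\|f^\sharp\|_4^4\le Cw .
$$

Taking $t=n/N$, we conclude that $\|f_{(n,N]}-\mathbf 1_{N\tau>n}f\|_p^p\le Cw$ for $1\le n<N$ and $p=2,4$. Define $\nu(u)$ as $\lceil N\tau(u)\rceil$, truncated to the range $\{1,\dots,N\}$. Every interval is the difference of two final segments, and so we arrive at:

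**Theorem 2.** *For every string with $F\ge2$ there is a measurable function $\nu$ on the period, with values in $\{1,\dots,N\}$, such that for every interval $I\subseteq\{1,\dots,N\}$*

$$
\big\|f_I-\mathbf 1_{\nu\in I}\,f\big\|_p^p\le\frac{C}{\sqrt{\ln F}},\qquad p=2,4 . \tag{15}
$$

## 4. Energy barriers and valleys

According to Theorem 2, different blocks of a good string hardly interfere, so their relative signs and positions hardly affect the energy. To make this precise, put $\lambda=(\ln F)^{-1/2}$. We will use twice that, by (10), any function $e$ satisfies

$$
\|fe\|_2^2\le4\|e\|_2^2+CF^{-1/2}\|e\|_4^2 . \tag{16}
$$

Let $x'$ be a rearrangement of $x$ with blocks $I_1,\dots,I_K$, and let $f_{x'}$ be its function. Moving or negating a block multiplies $f_{I_j}$ by a factor of modulus one. Reversing it replaces $f_{I_j}$ by its complex conjugate times such a factor. In all cases $f_{x'}=\sum_j\omega_jf_{I_j}$ for some functions with $|\omega_j(u)|=1$. By (15),

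$$
f_{x'}=\Big(\sum_j\omega_j\mathbf 1_{\nu\in I_j}\Big)f+e,\qquad\|e\|_p\le CK\lambda^{1/p}\quad(p=2,4),
$$

and the sum in parentheses has modulus one. If one further spin of $x'$ is flipped, then $e$ changes by at most $2/\sqrt N\le C\lambda^{1/2}$ at each point, so the same bounds hold. Now

$$
\big||f_{x'}|^2-1\big|\le|g|+2|fe|+|e|^2 .
$$

From (8) and (16) we obtain

$$
\mathcal H(x')\le CK^4\lambda N \tag{17}
$$

for every $K$-block rearrangement of $x$ and for every neighbour of one.

The strings $(-x_1,\dots,-x_n,x_{n+1},\dots,x_N)$, with $n=0,\dots,N$, are $2$-block rearrangements of $x$. They form a path from $x$ to $-x$, along which a single domain wall sweeps through the string.

A general rearrangement is reached by two kinds of operation.

(i) A block is negated by sweeping a wall through it. This needs one extra cut.

(ii) A run of consecutive blocks is reversed by exchanging its first and last entries, then its second and second-to-last entries, and so on. After each exchange the string is a rearrangement of $x$ with at most two extra cuts, and each exchange takes at most two flips.

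With (ii) we bring the required block to the front and orient it, and with (i) we fix its sign. We then repeat this on the remaining blocks. Every string visited is a $(K+2)$-block rearrangement of $x$ or a neighbour of one, so (17) proves our main result:

**Theorem 3.** *If $F(x)\ge2$ and $x'$ is a $K$-block rearrangement of $x$, then $E[x,x']\le CK^4N/\sqrt{\ln F(x)}$. For $x'=-x$ the bound holds along the path that flips the spins in the order $1,2,\dots,N$.*

The strings of [10] satisfy $|f|\le1+\eta$, and hence $1/F=\|f\|_4^4-1\le(1+\eta)^2-1$. This is the divergence of $F_N$ quoted in the introduction, and Theorem 3 then has the following consequence.

**Corollary.** *Let $x^*$ be any ground state of length $N$. As $N\to\infty$:*

1. *$E[x^*,-x^*]=o(N)$.*
2. *At every Hamming distance from $x^*$ there is a string with merit factor at least $c\sqrt{\ln F_N}\to\infty$.*
3. *If $K=o((\ln F_N)^{1/8})$, all $K$-block rearrangements of $x^*$ lie in one connected component of a set $\{\mathcal H\le o(N)\}$.*

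The low valleys also connect strings that are not rearrangements of each other. For $y$ of length $M$ and $a$ of length $M'$, let $y\otimes a$ be the string of length $N=MM'$ with entry $y_ma_l$ at position $m+M(l-1)$. Let $y,y'$ of length $M$ and $a,a'$ of length $M'$ all have merit factor at least $F\ge2$. We construct a path from $y\otimes a$ to $y'\otimes a'$.

Write $P_y(\theta)=M^{-1/2}\sum_my_me^{im\theta}$ and $g_y=|P_y|^2-1$, and similarly for the other three strings. Up to a phase and the change of variable $u=N\theta$, the function of $y\otimes a$ is $P_y(\theta)P_a(M\theta)$. If a trigonometric polynomial $Q$ has degree less than $M$, then for every $V\in L^2$

$$
\|Q(\theta)V(M\theta)\|_2\le\sqrt2\,\|Q\|_2\|V\|_2 . \tag{18}
$$

Indeed, the nonnegative frequencies of $Q$ are distinct modulo $M$, so for that part of $Q$ the norm factorizes exactly. The same is true of the negative frequencies.

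Split $P_y=A+B$ into its first $m$ terms and the rest. By (15), $A=\mathbf 1_{\nu\le m}P_y+e$ and $B=\mathbf 1_{\nu>m}P_y-e$, with $\|e\|_p^p\le C\lambda$. Hence $|AB|\le|P_ye|+|e|^2$, and (9) and (16) give

$$
\|AB\|_2\le C\lambda^{1/2},\qquad\big\||A|^2+|B|^2-1\big\|_2\le C\lambda^{1/2},\qquad\|A\|_4+\|B\|_4\le C . \tag{19}
$$

Consider the hybrid string that uses $a'$ with $y_1,\dots,y_m$ and $a$ with the other entries of $y$. Its function is $G=A(\theta)P_{a'}(M\theta)+B(\theta)P_a(M\theta)$, and

$$
|G|^2-1=|A|^2g_{a'}(M\theta)+|B|^2g_a(M\theta)+\big(|A|^2+|B|^2-1\big)+2\operatorname{Re}\big[A\bar B\,(P_{a'}\bar P_a)(M\theta)\big].
$$

By (18) and (19), each of the four terms has $L^2$ norm at most $C\lambda^{1/2}$. So the hybrid has energy at most $C\lambda N$.

To pass from $m$ to $m+1$ we change the entries $y_{m+1}a_l$ into $y_{m+1}a'_l$ in order of increasing $l$. At each stage we have added to $G$ a partial sum of $P_{a'}-P_a$, evaluated at $M\theta$ and multiplied by a monomial of modulus $M^{-1/2}$. By (9) its $L^4$ norm is at most $CM^{-1/2}\le C\lambda^{1/2}$. Since $\|G\|_4\le C$, the energy stays below $C\lambda N$. This joins $y\otimes a$ to $y\otimes a'$.

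To continue to $y'\otimes a'$ we split $P_{a'}=A+B$ instead and use the hybrids $P_{y'}(\theta)A(M\theta)+P_y(\theta)B(M\theta)$. The same expansion applies with the roles of the two factors exchanged, and the intermediate steps have $L^4$ norm at most $CM'^{-1/2}$. We have shown:

**Theorem 4.** *If $y,y'$ have length $M$, $a,a'$ have length $M'$, and all four have merit factor at least $F\ge2$, then*

$$
E[y\otimes a,\;y'\otimes a']\le\frac{CN}{\sqrt{\ln F}},\qquad N=MM' .
$$

Thus, as $M,M'\to\infty$, a single valley of height $o(N)$ contains the products of all ground states of length $M$ with all ground states of length $M'$.

## 5. Discussion

The analysis of [8] suggested, from small systems, that the LABSP is not a golf course and that its landscape is well described by the mean-field model. For the barriers around the ground states we can now decide both points in the limit of large $N$. The first is correct, in the strong form that every ground state lies in a valley of height $o(N)$ and diameter $N$. The second is not: the mean-field ground states are confined by extensive barriers and show an overlap gap, whereas a pure ground state has low-lying strings at every overlap. The difference comes from the linear order of the spins, which the mean-field model discards. At large merit factor this order forces each frequency to be carried by one part of the string.

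It is easy to see why random moves would miss these valleys. Flip each spin of $x$ independently with probability $(1-\kappa)/2$. Separating the constant, two-spin and four-spin terms of (1), we find that the mean energy of the resulting string is

$$
(1-\kappa^4)\frac{N-1}4+\kappa^4\mathcal H(x)+\frac{\kappa^2-\kappa^4}N\sum_{1\le k<N/2}R_{2k}(x),
$$

where the last term is at most $\sqrt{\mathcal H(x)}$ in modulus. Flipping a fixed fraction of the spins of a ground state at random therefore costs, on average, an energy of order $N$. Flipping the same number of *consecutive* spins costs $o(N)$.

Our results are asymptotic. The constants are large and the rate is logarithmic, so nothing follows for the lengths accessible to exhaustive search. A barrier that is $o(N)$ may still diverge, and we do not know whether the rate $(\ln F)^{-1/2}$ is optimal. Nor do we claim that the problem is easy for Simulated Annealing. Its convergence is governed by the deepest non-global trap [18], and such traps may well lie at positive energy density, where the mean-field description of [8] may remain accurate.

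Two questions remain open. One is whether these traps have a depth of order $N$. The other is whether all strings of energy $o(N)$, and not only the rearrangements and products treated here, belong to a single valley of height $o(N)$.

## References

[1] M. J. E. Golay, Sieves for low autocorrelation binary sequences, *IEEE Trans. Inform. Theory* **23** (1977) 43.

[2] J. Bernasconi, Low autocorrelation binary sequences: statistical mechanics and configuration space analysis, *J. Physique* **48** (1987) 559.

[3] S. Mertens, Exhaustive search for low-autocorrelation binary sequences, *J. Phys. A* **29** (1996) L473.

[4] B. Pšeničnik, B. Bošković, J. Popić and J. Brest, Prioritizing search space regions in the low autocorrelation binary sequences problem, arXiv:2607.09688 (2026).

[5] J.-P. Bouchaud and M. Mézard, Self induced quenched disorder: a model for the glass transition, *J. Physique I* **4** (1994) 1109.

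[6] E. Marinari, G. Parisi and F. Ritort, Replica field theory for deterministic models: I. Binary sequences with low autocorrelation, *J. Phys. A* **27** (1994) 7615.

[7] M. J. E. Golay, The merit factor of long low autocorrelation binary sequences, *IEEE Trans. Inform. Theory* **28** (1982) 543.

[8] F. F. Ferreira, J. F. Fontanari and P. F. Stadler, Landscape statistics of the low autocorrelated binary string problem, arXiv:cond-mat/0006478 (2000).

[9] J. Jedwab, D. J. Katz and K.-U. Schmidt, Littlewood polynomials with small $L^4$ norm, *Adv. Math.* **241** (2013) 127.

[10] OpenAI, Asymptotically minimal maxima of real Littlewood polynomials, preprint (23 September 2026), github.com/openai/math.

[11] M. Mézard, T. Mora and R. Zecchina, Clustering of solutions in the random satisfiability problem, *Phys. Rev. Lett.* **94** (2005) 197205.

[12] D. Gamarnik, The overlap gap property: a topological barrier to optimizing over random structures, *Proc. Natl. Acad. Sci. USA* **118** (2021) e2108492118.

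[13] A. M. Frieze, On the independence number of random graphs, *Discrete Math.* **81** (1990) 171.

[14] D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* **3** (1975) 100.

[15] T. Erdélyi, The phase problem of ultraflat unimodular polynomials: the resolution of the conjecture of Saffari, *Math. Ann.* **321** (2001) 905.

[16] B. Saffari, The phase behavior of ultraflat unimodular polynomials, in *Probabilistic and Stochastic Methods in Analysis, with Applications* (Kluwer, Dordrecht, 1992) 555.

[17] A. Zygmund, *Trigonometric Series*, Vol. I, 2nd edn (Cambridge University Press, 1959).

[18] B. Hajek, Cooling schedules for optimal annealing, *Math. Oper. Res.* **13** (1988) 311.
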